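\documentclass[a4paper,twoside,12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\vs}{\varsigma}
\newcommand{\De}{\Delta}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\cs}{\circlearrowleft}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ann}{Ann}

\title{A short proof of the twisted Jacobi identity\\ for $\s$-derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartwig, Larsson and Silvestrov proved that the multiples of a
$\s$-derivation of a commutative algebra carry a bracket obeying a
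six-term twisted Jacobi identity. We give a short proof of their theorem
under the original hypotheses. The twisted double bracket is written as a
sum of three terms, each of which sums cyclically to zero because a
determinant has two equal rows. The same kind of cancellation also
replaces the long verification of the $q$-deformed Virasoro cocycle.
\end{abstract}

\tableofcontents

\section{Introduction}

Difference operators such as the Jackson derivative obey a Leibniz rule
$\De(ab)=\De(a)b+\s(a)\De(b)$ in which one factor is moved by an algebra
endomorphism $\s$. When $\s=\id$ and the algebra is commutative, the
operators $a\cdot\De$ form a Lie algebra, of which the Witt algebra is the
basic example. Hartwig, Larsson and Silvestrov \cite{HLS} found the
corresponding structure for general $\s$. Their main theorem (Theorem~5 in
the journal version, Theorem~\ref{thm:main} below) provides a
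skew-symmetric bracket on these operators and a twisted Jacobi identity
with six terms. This result led them to hom-Lie algebras and underlies
their deformations of the Witt and Virasoro algebras.

The proof in \cite{HLS} expands each of the two kinds of double bracket
into six monomials, involving $\s^2$ and $\De^2$, and follows the
cancellations through the cyclic sum. The proofs of the version for
superalgebras in \cite[Section~4]{AM} and of the version for
$(\tau,\s)$-derivations in \cite[Section~2.1]{ELMS} proceed in the same
way.

In this article we avoid the expansion. We write the outer bracket as a
total derivative minus a single product, so that the Leibniz rule is never
applied to the inner bracket. The operator $E=\De+\s\De$ then appears in
both factors of that product, and the whole calculation is the one
identity \eqref{eq:key}. It contains neither $\s^2$ nor $\De^2$, it uses
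the commutation hypothesis once, and its three terms vanish separately
under cyclic summation.

Some of the ingredients are known. Formula \eqref{eq:wr} is a
rearrangement of the identity $(a-\s(a))\De(b)=(b-\s(b))\De(a)$, which
occurs in \cite{HLS} and which Richard and Silvestrov attribute to
Goodearl. They write the bracket of inner $\s$-derivations in the form
\eqref{eq:wr} in \cite[Section~2.3]{RS}. The idea of computing a bracket
in two ways is used in \cite[Section~2.2]{ELMS} for a related bracket on
$(\tau,\s)$-derivations. For ordinary derivations, alternation arguments
for Wronskians are classical (see \cite{Kis}), and the relation
$a[b,c]+b[c,a]+c[a,b]=0$ is familiar from transposed Poisson algebras
\cite{BBGW}. Our contribution is the decomposition \eqref{eq:key}, which
we have not seen elsewhere.

The main theorem is proved in Sections~\ref{sec:der} and
\ref{sec:bracket}, with no appeal to other results.
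Section~\ref{sec:witt} recalls the $q$-deformed Witt algebra.
Section~\ref{sec:vir} is a supplement, in which we shorten the proof of
the theorem of \cite{HLS} on its central extensions.

\section{The general construction}

\subsection{$\s$-derivations on commutative algebras}\label{sec:der}

Let $\A$ be a commutative associative $\C$-algebra and $\s$ an algebra
endomorphism of $\A$. We allow $\A$ to have zero-divisors, and $\s$ need
be neither injective nor surjective.

\begin{dfn}
A linear map $\De:\A\to\A$ is a \emph{$\s$-derivation} if
\begin{equation}\label{eq:leib}
  \De(ab)=\De(a)b+\s(a)\De(b)\qquad\text{for } a,b\in\A.
\end{equation}
\end{dfn}

Fix such a $\De$. Write $a\cdot\De$ for the operator $x\mapsto a\De(x)$,
write $\A\cdot\De$ for the space of these operators, and let
$\Ann(\De)=\{a\in\A\mid a\cdot\De=0\}$. For $a,b\in\A$ put
\begin{equation}\label{eq:def}
  \br ab=\s(a)\De(b)-\s(b)\De(a).
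\end{equation}

\begin{lem}\label{lem:forms}
For all $a,b\in\A$,
\begin{align}
  \br ab&=a\De(b)-b\De(a),\label{eq:wr}\\
  \br ab&=\De(ab)-\De(a)\big(b+\s(b)\big).\label{eq:parts}
\end{align}
\end{lem}

\begin{proof}
Substituting $\s(a)\De(b)=\De(ab)-\De(a)b$ in \eqref{eq:def} gives
\eqref{eq:parts}. Substituting also $\s(b)\De(a)=\De(ba)-\De(b)a$ gives
\eqref{eq:wr}.
\end{proof}

\subsection{The bracket and its Jacobi identity}\label{sec:bracket}

The symbol $\cs_{a,b,c}$ stands for the sum over the three cyclic
permutations of $a,b,c$. We consider two conditions, the second of which
involves an element $\delta\in\A$:
\begin{gather}
  \s(\Ann(\De))\subseteq\Ann(\De),\label{eq:c1}\\
  \De(\s(a))=\delta\,\s(\De(a))\qquad\text{for } a\in\A.\label{eq:c2}
\end{gather}

\begin{thm}[Hartwig, Larsson and Silvestrov]\label{thm:main}
Assume \eqref{eq:c1}. Then
\begin{equation}\label{eq:bracket}
  [a\cdot\De,b\cdot\De]_\s
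  =(\s(a)\cdot\De)\circ(b\cdot\De)-(\s(b)\cdot\De)\circ(a\cdot\De)
\end{equation}
is a well-defined, bilinear and skew-symmetric product on $\A\cdot\De$,
and
\begin{equation}\label{eq:formula}
  [a\cdot\De,b\cdot\De]_\s=\big(\s(a)\De(b)-\s(b)\De(a)\big)\cdot\De.
\end{equation}
If \eqref{eq:c2} holds as well, then for all $a,b,c\in\A$,
\begin{equation}\label{eq:jacobi}
  \cs_{a,b,c}\Big([\s(a)\cdot\De,[b\cdot\De,c\cdot\De]_\s]_\s
  +\delta\cdot[a\cdot\De,[b\cdot\De,c\cdot\De]_\s]_\s\Big)=0.
\end{equation}
\end{thm}

The proof uses one fact about cyclic sums. For any maps $f,g:\A\to\A$,
\begin{equation}\label{eq:det}
  \cs_{a,b,c}\,h(a)\big(f(b)g(c)-f(c)g(b)\big)=0
  \qquad\text{if } h=f \text{ or } h=g.
\end{equation}
Indeed, the sum is the determinant whose rows are the values of $h$, $f$
and $g$ at $a,b,c$, and two of these rows coincide.

\begin{proof}
By \eqref{eq:c1}, the operator $\s(a)\cdot\De$ depends only on the
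operator $a\cdot\De$. Hence \eqref{eq:bracket} is well defined, and it is
visibly bilinear and skew-symmetric. By \eqref{eq:leib},
\[
  (\s(a)\cdot\De)\circ(b\cdot\De)
  =\s(a)\De(b)\cdot\De+\s(a)\s(b)\cdot\De^2 .
\]
The last term is symmetric in $a$ and $b$, and \eqref{eq:formula} follows.

By \eqref{eq:formula}, the left side of \eqref{eq:jacobi} is obtained by
multiplying $\De$ by the cyclic sum of $\br{\s(a)}w+\delta\br aw$, where
$w=\br bc$. Put $E=\De+\s\De$. Then
\begin{align}
  \De(\s(a))+\delta\De(a)&=\delta E(a),\label{eq:E1}\\
  w+\s(w)&=\s(b)E(c)-\s(c)E(b).\label{eq:E2}
\end{align}
The first line is \eqref{eq:c2}. For the second, add
$w=\s(b)\De(c)-\s(c)\De(b)$ to the image under $\s$ of
$w=b\De(c)-c\De(b)$. Applying \eqref{eq:parts} to both outer brackets, we
therefore get
\begin{equation}\label{eq:key}
\begin{split}
  \br{\s(a)}w+\delta\br aw
  ={}&\De\big(\s(a)w\big)+\delta\,\De(aw)\\
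     &-\delta\,E(a)\big(\s(b)E(c)-\s(c)E(b)\big).
\end{split}
\end{equation}
Now \eqref{eq:det} kills the cyclic sum of each term on the right. For
$\s(a)w$ use \eqref{eq:def} and $(f,g)=(\s,\De)$. For $aw$ use
\eqref{eq:wr} and $(f,g)=(\id,\De)$. For the last term use $(f,g)=(\s,E)$.
Since $\De$ is additive, \eqref{eq:jacobi} follows.
\end{proof}

\begin{remark}
No division occurs, so the proof works over any commutative ground ring.
It also measures the failure of \eqref{eq:jacobi} when \eqref{eq:c2} is
dropped. For any $\delta\in\A$ put $R=\De\s-\delta\,\s\De$. Then
\eqref{eq:E1} acquires the extra term $R(a)$, and so
\[
  \cs_{a,b,c}\big(\br{\s(a)}{\br bc}+\delta\br a{\br bc}\big)
  =-\cs_{a,b,c}\,R(a)\,(\id+\s)\big(\br bc\big).
\]
\end{remark}

\begin{remark}
It is noted in \cite{HLS} that $\A$ may be non-commutative, provided that
$I=\Ann(\De)$ contains all commutators. This case reduces to the one
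above. The left ideal $I$ is then two-sided and $\A/I$ is commutative. The
first paragraph of the proof still applies, because commutators annihilate
$\De^2$. For $x\in I$ and $y\in\A$, conditions \eqref{eq:leib} and
\eqref{eq:c1} give $0=\De(x\De(y))=\De(x)\De(y)$, so $\De(I)\subseteq I$.
Thus $\s$ and $\De$ descend to $\A/I$. The cyclic sum of the left side of
\eqref{eq:key} vanishes there, which is \eqref{eq:jacobi}.
\end{remark}

\subsection{hom-Lie algebras and central extensions}

The remaining sections use the following notions from \cite{HLS}.

\begin{dfn}
A \emph{hom-Lie algebra} $(L,\vs)$ consists of a skew-symmetric algebra
$L$ and an algebra endomorphism $\vs$ of $L$ with
\begin{equation}\label{eq:homjac}
  \cs_{x,y,z}\,[x+\vs(x),[y,z]]=0\qquad\text{for } x,y,z\in L.
\end{equation}
Morphisms are algebra homomorphisms that intertwine the maps $\vs$. A
\emph{one-dimensional central extension} of $(L,\vs)$ is a surjective
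morphism $(\hat L,\hat\vs)\to(L,\vs)$ whose kernel is spanned by a nonzero
element $\cc$ with $[\cc,\hat L]=0$ and $\hat\vs(\cc)=\cc$. It is
\emph{trivial} if it has a linear section that preserves brackets.
\end{dfn}

\section{Example: the $q$-deformed Witt algebra}\label{sec:witt}

Take $\A=\C[t,t^{-1}]$ and $q\in\C\setminus\{0,1\}$, and let
\[
  \s(t)=qt,\qquad \De=\frac{\s-\id}{q-1},\qquad \{n\}=\frac{q^n-1}{q-1}.
\]
Here $\Ann(\De)=0$, and \eqref{eq:c2} holds with $\delta=1$. The operators
$d_n=-t^n\cdot\De$, $n\in\Z$, form a basis of $W_q=\A\cdot\De$. Since
$\De(t^n)=\{n\}t^n$, formulas \eqref{eq:formula} and \eqref{eq:wr} give
\[
  [d_m,d_n]_\s=\big(\{m\}-\{n\}\big)d_{m+n}.
\]
The map $\vs(d_n)=q^nd_n$ preserves this bracket, and \eqref{eq:jacobi}
becomes \eqref{eq:homjac}. So $(W_q,\vs)$ is a hom-Lie algebra.

\section{The $q$-deformed Virasoro algebra}\label{sec:vir}

From now on $q\neq0$ is not a root of unity. Put
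\[
  \omega(m)=\frac{q^{-m}\{m-1\}\{m\}\{m+1\}}{6(1+q^m)},
\]
so that $\omega(0)=\omega(1)=0$ and $\omega(2)\ne0$. Let $\Vir_q$ have
basis $\{L_n\mid n\in\Z\}\cup\{\cc\}$, with $\cc$ central and
\begin{gather*}
  [L_m,L_n]=\big(\{m\}-\{n\}\big)L_{m+n}+\delta_{m+n,0}\,\omega(m)\,\cc,\\
  \hat\vs(L_n)=q^nL_n,\qquad\hat\vs(\cc)=\cc.
\end{gather*}

\begin{thm}[{\cite[Section~4]{HLS}}]\label{thm:vir}
Up to isomorphism of hom-Lie algebras, $(W_q,\vs)$ has exactly one
non-trivial one-dimensional central extension, namely $\Vir_q$.
\end{thm}

We keep the outline used in \cite{HLS}, which is the usual one for the
Virasoro algebra. The saving comes from Lemma~\ref{lem:omega}, which
serves for both uniqueness and existence.

Given an extension, choose lifts $L_n$ of the $d_n$ and write
\[
  [L_m,L_n]=\big(\{m\}-\{n\}\big)L_{m+n}+g(m,n)\cc,\qquad
  \hat\vs(L_n)=q^nL_n+f(n)\cc,
\]
with $g$ skew-symmetric. Conversely, such formulas, with $\cc$ central and
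fixed by $\hat\vs$, define an extension exactly when
\begin{gather}
  \cs_{k,l,m}\,(1+q^k)\big(\{l\}-\{m\}\big)g(k,l+m)=0,\label{eq:coc}\\
  \big(\{m\}-\{n\}\big)f(m+n)=(q^{m+n}-1)g(m,n)\label{eq:mult}
\end{gather}
for all integers $k,l,m,n$. These are the coefficients of $\cc$ in
\eqref{eq:homjac} and in $\hat\vs([L_m,L_n])=[\hat\vs(L_m),\hat\vs(L_n)]$.
The other coefficients agree by Section~\ref{sec:witt}. Replacing each
$L_n$ by $L_n+\lambda_n\cc$ has the effect
\begin{equation}\label{eq:change}
  g(m,n)\longmapsto g(m,n)-\big(\{m\}-\{n\}\big)\lambda_{m+n},
\end{equation}
and the extension is trivial exactly when some choice of lifts has $g=0$.
Finally, for $g(m,n)=\delta_{m+n,0}\,b(m)$, condition \eqref{eq:coc} says
that
\begin{equation}\label{eq:diag}
  \cs_{k,l,m}\,(1+q^k)\,b(k)\,(q^l-q^m)=0\qquad\text{whenever } k+l+m=0.
\end{equation}

\begin{lem}\label{lem:omega}
The function $b=\omega$ is odd and satisfies \eqref{eq:diag}.
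\end{lem}

\begin{proof}
Oddness follows from $\{-n\}=-q^{-n}\{n\}$. Let $k+l+m=0$, and put
$(x,y,z)=(q^k,q^l,q^m)$ and $\gamma=q+1+q^{-1}$. Since $xyz=1$,
\begin{align*}
  6(q-1)^3(1+q^k)\omega(k)&=x^{-1}(q^{-1}x-1)(x-1)(qx-1)\\
  &=x^2-yz-\gamma(x-1)\\
  &=(x+y+z-\gamma)\,x-(xy+yz+zx-\gamma).
\end{align*}
Both parentheses in the last line are symmetric in $x,y,z$. So
\eqref{eq:diag} follows from $\cs_{x,y,z}\,x(y-z)=0$ and
$\cs_{x,y,z}\,(y-z)=0$.
\end{proof}

\subsection{Uniqueness}

Consider a non-trivial extension. We have $\{m\}\ne\{n\}$ for $m\ne n$, so
by \eqref{eq:change} the lifts can be chosen with $g(0,n)=0$ for all $n$
and $g(1,-1)=0$. The case $k=0$ of \eqref{eq:coc} then reads
\[
  0=\big((1+q^l)\{m\}+(1+q^m)\{l\}\big)g(l,m)=2\{l+m\}\,g(l,m).
\]
Hence $g(m,n)=\delta_{m+n,0}\,b(m)$, where $b$ is odd, $b(1)=0$, and
\eqref{eq:diag} holds.

Let $\alpha=b(2)/\omega(2)$. By Lemma~\ref{lem:omega}, the function
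$b'=b-\alpha\omega$ is an odd solution of \eqref{eq:diag} that vanishes at
$0$, $1$ and $2$. For $n\ge2$, equation \eqref{eq:diag} with
$(k,l,m)=(-n-1,n,1)$ expresses
\[
  (1+q^{-n-1})(q^n-q)\,b'(-n-1)
\]
as a linear combination of $b'(n)$ and $b'(1)$. The coefficient of
$b'(-n-1)$ is nonzero, so $b'=0$ by induction. As the extension is
non-trivial, $\alpha\neq0$, and after replacing $\cc$ by $\alpha\cc$ we
have $b=\omega$.

The right side of \eqref{eq:mult} is now zero. Every integer is a sum of
two distinct integers, so $f=0$. Thus the extension is isomorphic to
$\Vir_q$.

\subsection{Existence}

Take $g(m,n)=\delta_{m+n,0}\,\omega(m)$ and $f=0$. By
Lemma~\ref{lem:omega}, $g$ is skew-symmetric and satisfies \eqref{eq:coc},
and both sides of \eqref{eq:mult} vanish. Hence $\Vir_q$ is a central
extension of $W_q$. If it were trivial, \eqref{eq:change} would give a
scalar $\lambda_0$ with $\omega(m)=(\{m\}-\{-m\})\lambda_0$ for all $m$.
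The case $m=1$ forces $\lambda_0=0$, contradicting $\omega(2)\ne0$. This
proves Theorem~\ref{thm:vir}. \qed

\end{document}
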